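# Recursive Domain-Aware Multiparty Sessions: An Exact Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caires, Pérez, Pfenning and Toninho analyze domain-aware multiparty protocols by typing a *medium* process in hybrid linear logic. For protocols without recursion, they relate typability to merge-based projection. We determine all typings of the medium, for protocols with unrestricted recursion and a parametric accessibility relation. Recursion may pass through domain migration, so local behaviors are in general context-free. The medium is typable exactly when the protocol can be implemented by sequential participants and their initial domains satisfy two explicit conditions.

When only migrating participants take part in a sub-protocol, typability is P-complete for every accessibility relation decidable in polynomial time. Implementability is then decidable in quadratic time per participant, which is optimal under the Orthogonal Vectors conjecture. Without the restriction on sub-protocols, both problems are undecidable.

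## 1 Introduction

This paper determines when a domain-aware multiparty protocol can be typed in hybrid linear logic, and how hard it is to find out.

Caires, Pérez, Pfenning and Toninho [1] read the worlds of hybrid linear logic as *domains*, such as locations or levels of trust. They extend global types [4] with a construct $p\ \mathsf{moves}\ \tilde q\ \mathsf{for}\ G_1;G_2$. Participant $p$ takes $\tilde q$ to a domain of its choice, where they run $G_1$. They then return, and $G_2$ follows. A global type is analyzed through its *medium* [2], a process that relays every interaction. The characterization in [1] consists of two theorems on global types without recursion. A global type with merge-based projections has a typable medium (Theorem 4.11), and the types in any typing of the medium are related to those projections (Theorem 4.12).

These theorems leave three gaps. First, some mediums are typable although no merge-based projection exists. Second, typability depends on where the participants start; as we shall see, Theorem 4.11 needs further hypotheses on this point. Third, recursion is excluded, and here recursion amounts to more than loops.

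To see why, consider a middleware that may escalate a request any number of times, entering a further domain with the server each time:

$$
\begin{aligned}
\mathit{Esc}&=\mu X.\ \mathtt{mw}\to\mathtt{serv}\{\mathit{done}.\mathtt{end},\ \ \mathit{raise}.\ \mathtt{mw}\ \mathsf{moves}\ \mathtt{serv}\ \mathsf{for}\ X;\ \mathtt{serv}\to\mathtt{mw}\{\mathit{log}.\mathtt{end}\}\}\\
\mathit{Req}&=\mathtt{cl}\to\mathtt{mw}\{\mathit{request}.\ \mathtt{mw}\ \mathsf{moves}\ \mathtt{serv}\ \mathsf{for}\ \mathit{Esc};\ \mathtt{mw}\to\mathtt{cl}\{\mathit{reply}.\mathtt{end}\}\}.
\end{aligned}
$$

After $n$ escalations, the server must leave the domains in reverse order and send $n$ logs. No finite-state local type describes this behavior. The accessibility hypotheses needed to type the medium also grow without bound.

**Contributions.**

1. *An exact characterization* (§4). We describe all typings of the medium of an arbitrary recursive global type (Theorem 4.6). This gives principal types and a necessary and sufficient condition for typability (Corollary 4.7).
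2. *Completeness* (§4). The part of this condition that concerns communication holds exactly when untyped sequential participants can implement the protocol through the medium (Theorem 4.9).
3. *A decision procedure* (§5). Suppose that only migrating participants act in a sub-protocol, as assumed in [1]. Then the infinitely many accessibility conditions reduce to linearly many, and the condition on communication is decidable in quadratic time per participant (Theorems 5.1 and 5.2).
4. *Matching lower bounds* (§5). The problem is P-complete, the quadratic bound is conditionally optimal, and removing the assumption on sub-protocols makes the problem undecidable (Theorem 5.3).

Sections 2 and 3 recall processes and types. We discuss related work in §6 and conclude in §7. The longer proofs are in Appendix A.

## 2 Process Model

We use the synchronous $\pi$-calculus of [1]. A domain $\omega$ is a tag $w$ or a variable $\alpha$.

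**Definition 2.1.** Processes are the possibly infinite terms generated by

$$
\begin{aligned}
P::={}&\mathbf 0\ \mid\ (P\,|\,Q)\ \mid\ (\nu y)P\ \mid\ [x\leftrightarrow y]\ \mid\ x\langle y\rangle.P\ \mid\ x(y).P\ \mid\ {!x(y).P}\\
\mid{}&\ x\triangleleft l;P\ \mid\ x\triangleright\{l:P_l\}_{l\in I}\ \mid\ x\langle y@\omega\rangle.P\ \mid\ x(y@\omega).P\ \mid\ x\langle\omega\rangle.P\ \mid\ x(\alpha).P .
\end{aligned}
$$

The second line contains selection, branching, migration of a session to $\omega$, and communication of domains. We count selection and branching as prefixes. A reduction synchronizes two dual prefixes, or eliminates a forwarder $[x\leftrightarrow y]$ by identifying its names. Structural congruence $\equiv$ consists of renaming, the usual laws of parallel composition and restriction, and symmetry of forwarders. It never removes or reorders nested prefixes.

We write $\bar x\langle y\rangle$ and $\bar x\langle y@\omega\rangle$ for outputs of a fresh name $y$. In $x(x@\omega)$ and $\bar x\langle x@\omega\rangle$, the second $x$ is a bound name that shadows the first.

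A process does not otherwise record the types of its payloads, so we annotate payload binders, as in $x(u{:}U)$ and $\bar x\langle v{:}U\rangle$. Typing must respect annotations, and synchronizing prefixes must agree on them.

## 3 Domain-Aware Session Types

**Definition 3.1.** Types are the possibly infinite terms generated by

$$A::=\mathbf 1\mid A\otimes B\mid A\multimap B\mid \oplus\{l:A_l\}_{l\in I}\mid \&\{l:A_l\}_{l\in I}\mid {!A}\mid @_\omega A\mid\forall\alpha.A\mid\exists\alpha.A\mid{\downarrow}\alpha.A,$$

with $I$ finite and nonempty, and with no infinite chain of consecutive $\downarrow$. A *payload type* $U$ is a finite type without free variables. As in [1], base types are represented by $\mathbf 1$.

**Typing Rules.** We use the type system of [1], including cut and closure under $\equiv$. Its judgments have the form $\Omega;\Gamma;\Delta\vdash P::z{:}C[\omega]$. Here $\Omega$ is a set of accessibility hypotheses $\omega_1\prec\omega_2$, while $\Gamma$ and $\Delta$ contain unrestricted and linear assumptions $x{:}A[\omega]$.

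Derivations may be infinite, provided that every infinite branch introduces infinitely many prefixes. A finite process therefore has only finite derivations.

We write $\Omega;\Delta\vdash P$ when $\Gamma$ is empty and the right-hand side is $z{:}\mathbf 1[w_0]$, for a fixed tag $w_0$. The rules needed to type mediums follow, with unchanged parts of the judgment omitted.

$$
\frac{}{\Omega;\cdot\vdash\mathbf 0}\,(\mathbf 1\mathsf R)\qquad
\frac{}{\Omega;u{:}A[\omega]\vdash[u\leftrightarrow v]::v{:}A[\omega]}\,(\mathsf{id})\qquad
\frac{\Delta\vdash P}{\Delta,x{:}\mathbf 1[\omega]\vdash P}\,(\mathbf 1\mathsf L)
$$

$$
\frac{x{:}A\{\omega/\alpha\}[\omega]\vdash P}{x{:}{\downarrow}\alpha.A[\omega]\vdash P}\,({\downarrow}\mathsf L)\qquad
\frac{x{:}A[\omega]\vdash P}{x{:}\&\{l:A\}[\omega]\vdash x\triangleleft l;P}\,(\&\mathsf L_1)\qquad
\frac{x{:}\&\{l:A_l\}_{l\in I}[\omega]\vdash P}{x{:}\&\{l:A_l\}_{l\in I\uplus\{k\}}[\omega]\vdash P}\,(\&\mathsf L_2)
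$$

$$
\frac{x{:}A_l[\omega]\vdash P_l\quad(l\in I)}{x{:}\oplus\{l:A_l\}_{l\in I}[\omega]\vdash x\triangleright\{l:P_l\}_{l\in I}}\,(\oplus\mathsf L)\qquad
\frac{u{:}U[\omega],x{:}B[\omega]\vdash P}{x{:}U\otimes B[\omega]\vdash x(u{:}U).P}\,(\otimes\mathsf L)
$$

$$
\frac{\Delta_1\vdash P::v{:}U[\omega]\qquad\Delta_2,x{:}B[\omega]\vdash Q}{\Delta_1,\Delta_2,x{:}U\multimap B[\omega]\vdash\bar x\langle v{:}U\rangle.(P\,|\,Q)}\,({\multimap}\mathsf L)\qquad
\frac{\Omega,\omega\prec\omega';\,y{:}A[\omega']\vdash P}{\Omega;\,x{:}@_{\omega'}A[\omega]\vdash x(y@\omega').P}\,(@\mathsf L)
$$

$$
\frac{\Omega,\omega\prec\alpha;\,x{:}A[\omega]\vdash P\quad\alpha\text{ fresh}}{\Omega;\,x{:}\exists\alpha.A[\omega]\vdash x(\alpha).P}\,(\exists\mathsf L)\qquad
\frac{\Omega\vdash\omega\prec\omega'\qquad x{:}A\{\omega'/\alpha\}[\omega]\vdash P}{\Omega;\,x{:}\forall\alpha.A[\omega]\vdash x\langle\omega'\rangle.P}\,(\forall\mathsf L)
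$$

The rules for $\mathbf 1$ and the left rules for $\otimes$ and $\multimap$ are not displayed in [1]. They are the standard rules of [3], with payloads located as the right rules of [1] require. The freshness condition in $(\exists\mathsf L)$ is dual to the one stated there for $(\forall\mathsf R)$.

About the full system we need only the following facts, each read off its rules.

- A rule that introduces no prefix changes neither $\Omega$ nor the domain of any name. It affects existing linear assumptions only as $(\mathbf 1\mathsf L)$, $({\downarrow}\mathsf L)$ and $(\&\mathsf L_2)$ do, or, in a cut, by dividing them between its premises.
- A prefix whose subject is a linear assumption is introduced by a left rule above or by $(!\mathsf L)$. The latter makes the received name unrestricted.
- The only axioms are $(\mathbf 1\mathsf R)$ and $(\mathsf{id})$.

In [1], end sequents must also be well-formed: every domain in $\Delta$ must be reachable from $w_0$. This condition is independent of those studied here, and the derivations we construct preserve it.

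**Accessibility.** The judgment $\Omega\vdash\omega\prec\omega'$ is a parameter. We assume only that it contains the hypotheses in $\Omega$, and that it is closed under weakening and under substitution of domains for variables. Every relation defined by Horn rules, such as reflexivity, symmetry or transitivity, qualifies.

**Traces of Types.** We describe types by the *actions* they allow a participant to perform:

$$\mathsf{sel}(I,l)\ \ (l\in I),\quad\mathsf{bra}(l),\quad\mathsf{out}(U),\quad\mathsf{in}(U),\quad\mathsf{lead},\quad\mathsf{join},\quad\mathsf{back},\quad\mathsf{end}.$$

The *kind* of $\mathsf{sel}(I,l)$ is $\mathsf{sel}(I)$, and the kind of $\mathsf{bra}(l)$ is $\mathsf{bra}$. Every other action is its own kind.

**Definition 3.2 (Traces).** A *state* $(A,s)$ consists of a type and a nonempty sequence of domains, whose last element $\omega$ is the current domain. Let $\lfloor A\rfloor$ be $A$ with all leading $\downarrow$ instantiated by $\omega$. The transitions of $(A,s)$ are as follows, with $\alpha$ fresh for $A$ and $s$.

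| Condition | Action | Next state |
|---|---|---|
| $\lfloor A\rfloor=\oplus\{l:A_l\}_{l\in I}$ | $\mathsf{sel}(I,l)$, for $l\in I$ | $(A_l,s)$ |
| $\lfloor A\rfloor=\&\{l:A_l\}_{l\in I}$ | $\mathsf{bra}(l)$, for $l\in I$ | $(A_l,s)$ |
| $\lfloor A\rfloor=U\otimes B$ | $\mathsf{out}(U)$ | $(B,s)$ |
| $\lfloor A\rfloor=U\multimap B$ | $\mathsf{in}(U)$ | $(B,s)$ |
| $\lfloor A\rfloor=\exists\alpha.B$ and $\lfloor B\rfloor=@_\alpha C$ | $\mathsf{lead}$ | $(C,s\alpha)$ |
| $\lfloor A\rfloor=\forall\alpha.B$ and $\lfloor B\rfloor=@_\alpha C$ | $\mathsf{join}$ | $(C,s\alpha)$ |
| $\lfloor A\rfloor=@_{\omega'}C$ and $s=s'\omega'\omega$ | $\mathsf{back}$ | $(C,s'\omega')$ |
| $\lfloor A\rfloor=\mathbf 1$ | $\mathsf{end}$ | none |

We write $\mathrm{Tr}(A,s)$ for the set of finite traces of $(A,s)$.

A trace determines the state it reaches, up to renaming of fresh variables. All actions of one state have the same kind.

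## 4 Recursive Domain-Aware Multiparty Session Types

We add unrestricted recursion to the global types of [1]. We omit their annotation naming the target of a migration. The leader supplies the target at run time, and neither the medium nor the projection of [1] depends on the annotation.

**Definition 4.1 (Global Types).**

$$G::=\mathtt{end}\ \mid\ p\to q\{l\langle U_l\rangle.G_l\}_{l\in I}\ \mid\ p\ \mathsf{moves}\ \tilde q\ \mathsf{for}\ G_1;G_2\ \mid\ \mu X.G\ \mid\ X .$$

The second form is an *exchange*, with $p\neq q$ and $I$ finite and nonempty. Each payload $\langle U_l\rangle$ is optional. The third form is a *migration*, with *leader* $p$ and *followers* $\tilde q\not\ni p$. Global types are finite and closed, and an exchange or a migration separates each variable from its binder.

The *nodes* of $G$ are its occurrences of $\mathtt{end}$, of exchanges and of migrations. Resolving variables makes them a finite graph. A migration $m$ has members $R_m=\{p\}\cup\tilde q$, body $\mathsf{bd}(m)=G_1$ and continuation $\mathsf{ct}(m)=G_2$.

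We call $G$ *scoped* if, for every migration $m$, all participants of nodes reachable from $\mathsf{bd}(m)$ belong to $R_m$. The global types of [1] are scoped by assumption. We do not assume this unless we say so.

**Definition 4.2 (Runs and Views).** A configuration $(n,\sigma)$ consists of a node and a stack of frames $(m,\alpha)$. A *run* is a finite sequence of the following events, starting from the root with the empty stack $\varepsilon$.

- *Exchange.* If $n=p\to q\{l\langle U_l\rangle.G_l\}_{l\in I}$, go to $(G_l,\sigma)$ for some $l\in I$. Participant $p$ sees $\mathsf{sel}(I,l)\,\mathsf{out}(U_l)$, and $q$ sees $\mathsf{bra}(l)\,\mathsf{in}(U_l)$. The second actions are absent if there is no payload.
- *Call.* From $(m,\sigma)$, go to $(\mathsf{bd}(m),\sigma(m,\alpha))$, with $\alpha$ new to the run. The leader sees $\mathsf{lead}$ and the followers see $\mathsf{join}$.
- *Return.* From $(\mathtt{end},\sigma(m,\alpha))$, go to $(\mathsf{ct}(m),\sigma)$. The members of $m$ see $\mathsf{back}$.
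- *Stop.* At $(\mathtt{end},\varepsilon)$, everybody sees $\mathsf{end}$ and the run is *complete*.

The *view* $\rho|_r$ is the word that $r$ sees during $\rho$. The set $V_r(G)$ consists of all prefixes of such views. A node $n$ *can terminate* if events lead from $(n,\varepsilon)$ to $(\mathtt{end},\varepsilon)$.

The next definition replaces merge-based projectability. It says that what a participant has seen determines the kind of its next action.

**Definition 4.3 (Determinacy and Projection).** $G$ is *determinate* if, for every participant $r$, whenever $ha,hb\in V_r(G)$ the actions $a$ and $b$ have the same kind.

In that case we put $G{\upharpoonright}r=T_\varepsilon$, where $T_h$ is defined corecursively from the actions that extend $h$ in $V_r(G)$.

| Actions extending $h$ | $T_h$ |
|---|---|
| $\mathsf{sel}(I,l)$, for $l\in I$ | $\oplus\{l:T_{h\,\mathsf{sel}(I,l)}\}_{l\in I}$ |
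| $\mathsf{bra}(l)$, for $l\in J$ | $\&\{l:T_{h\,\mathsf{bra}(l)}\}_{l\in J}$ |
| $\mathsf{out}(U)$ | $U\otimes T_{h\,\mathsf{out}(U)}$ |
| $\mathsf{in}(U)$ | $U\multimap T_{h\,\mathsf{in}(U)}$ |
| $\mathsf{lead}$ | ${\downarrow}\beta.\exists\alpha.@_\alpha T_{h\,\mathsf{lead}}$ |
| $\mathsf{join}$ | ${\downarrow}\beta.\forall\alpha.@_\alpha T_{h\,\mathsf{join}}$ |
| $\mathsf{back}$ | $@_\beta T_{h\,\mathsf{back}}$, with $\beta$ bound at the matching $\mathsf{lead}$ or $\mathsf{join}$ |
| $\mathsf{end}$, or none | $\mathbf 1$ |

The first row is exhaustive because an exchange can take any of its branches.

We now turn to domains. A *placement* assigns a tag $w_r$ to each participant $r$. Let $s_r(\sigma)$ be $w_r$ followed by the variables of those frames $(m,\alpha)$ of $\sigma$ with $r\in R_m$. Its last element $d_r(\sigma)$ is the current domain of $r$.

Let $\Omega$ be a set of hypotheses on tags. A run $\rho$ extends it to $\Omega_\rho$ as follows. A call of $m$ from stack $\sigma$ with variable $\alpha$ adds $d_r(\sigma)\prec\alpha$ for all $r\in R_m$. The matching return adds $\alpha\prec d_r(\sigma)$ for all $r\in R_m$.

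**Definition 4.4 (Admissibility).** A placement is *admissible* for $G$ under $\Omega$ if the following hold whenever a run $\rho$ reaches $(n,\sigma)$.

- **(A1)** If $n$ is an exchange from $p$ to $q$ with a payload in some branch, then $d_p(\sigma)=d_q(\sigma)$.
- **(A2)** If $n$ is a migration with leader $p$, then $\Omega_\rho,\,d_p(\sigma)\prec\alpha\vdash d_q(\sigma)\prec\alpha$ for every follower $q$ and fresh $\alpha$.

**Medium Processes.** The medium talks to participant $r$ on the name $c_r$.

**Definition 4.5 (Medium).** Put $\mathsf M[\![G]\!]=\mathsf M(G,\varepsilon)$, where $\mathsf M$ is defined corecursively below. Here $n=p\to q\{l\langle U_l\rangle.G_l\}_{l\in I}$, and $m$ is a migration with leader $p$ and followers $q_1,\dots,q_k$.

$$
\begin{aligned}
\mathsf M(\mathtt{end},\varepsilon)&=\mathbf 0\\
\mathsf M(n,\sigma)&=c_p\triangleright\big\{l:c_p(u{:}U_l).\,c_q\triangleleft l;\ \bar c_q\langle v{:}U_l\rangle.([u\leftrightarrow v]\,|\,\mathsf M(G_l,\sigma))\big\}_{l\in I}\\
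\mathsf M(m,\sigma)&=c_p(\alpha).c_{q_1}\langle\alpha\rangle\cdots c_{q_k}\langle\alpha\rangle.\ c_p(c_p@\alpha).c_{q_1}(c_{q_1}@\alpha)\cdots c_{q_k}(c_{q_k}@\alpha).\ \mathsf M(\mathsf{bd}(m),\sigma(m,\alpha))\\
\mathsf M(\mathtt{end},\sigma(m,\alpha))&=c_p(c_p@d_p(\sigma)).c_{q_1}(c_{q_1}@d_{q_1}(\sigma))\cdots c_{q_k}(c_{q_k}@d_{q_k}(\sigma)).\ \mathsf M(\mathsf{ct}(m),\sigma)
\end{aligned}
$$

A branch without payload is $l:c_q\triangleleft l;\mathsf M(G_l,\sigma)$.

Without recursion, this is the medium of [1, Def. 4.8]. The stack does the work of their fusion of processes.

**Characterization Results.** Our main theorem describes every typing of the medium. It makes no well-formedness assumption on $G$.

**Theorem 4.6 (Typings of Mediums).** *Let $G$ be a global type, $(w_r)_r$ a placement, $\Omega$ a set of hypotheses on tags, and $(A_r)_r$ types without free variables. Then*

$$\Omega;\ (c_r{:}A_r[w_r])_r\ \vdash\ \mathsf M[\![G]\!]$$

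*is derivable if and only if*

1. *the placement is admissible for $G$ under $\Omega$, and*
2. *$V_r(G)\subseteq\mathrm{Tr}(A_r,w_r)$ for every participant $r$.*

The proof is in §A.1. We call the medium *typable*, for a given $\Omega$ and placement, if such types $A_r$ exist.

**Corollary 4.7 (Principal Types).** *The medium is typable if and only if $G$ is determinate and the placement is admissible. In that case it is typed by the projections $G{\upharpoonright}r$. If moreover every run can be completed, then $\mathrm{Tr}(G{\upharpoonright}r,w_r)=V_r(G)$, so the projections have the fewest traces among all typings.*

*Proof.* A trace of a type determines a state, and all actions of that state have one kind. So condition 2 implies determinacy.

Conversely, let $G$ be determinate. By induction on $h\in V_r(G)$ not ending in $\mathsf{end}$, the word $h$ leads from $(G{\upharpoonright}r,w_r)$ to an instance of $T_h$. In this instance, the variable $\beta$ of each pending migration denotes the domain from which that migration started. The actions of the state are therefore exactly those that extend $h$, except that it allows $\mathsf{end}$ when nothing extends $h$. Hence condition 2 holds. The exception cannot arise if every run can be completed. ∎

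Determinacy is also necessary for untyped participants. An *agent* is a possibly infinite sequential process on one name $c$:

$$
\begin{aligned}
P::={}&\mathbf 0\ \mid\ c\triangleleft l;P\ \mid\ c\triangleright\{l:P_l\}_{l\in J}\ \mid\ \bar c\langle u{:}U\rangle.P\ \mid\ c(v{:}U).P\\
\mid{}&\ c\langle w\rangle.\bar c\langle c@w\rangle.P\ \mid\ c(\alpha).\bar c\langle c@\alpha\rangle.P\ \mid\ \bar c\langle c@\omega\rangle.P .
\end{aligned}
$$

These forms perform, respectively, $\mathsf{end}$; $\mathsf{sel}(I,l)$ for any $I\ni l$; $\mathsf{bra}(l)$ for $l\in J$; $\mathsf{out}(U)$; $\mathsf{in}(U)$; $\mathsf{lead}$; $\mathsf{join}$; and $\mathsf{back}$.

Consider the system $(\nu\tilde c)(\mathsf M[\![G]\!]\,|\,\prod_rP_r)$, with one agent $P_r$ on each $c_r$. The medium offers one prefix at a time, and agents talk only to the medium. Apart from eliminating forwarders, the reductions of the system therefore carry out the events of a run in order. This justifies the following definition.

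**Definition 4.8 (Implementations).** A tuple of agents *executes* $\rho$ if $\rho|_r$ is a trace of $P_r$ for every $r$. It is *safe* if every incomplete run that it executes extends to a longer run that it executes.

An *implementation* of $G$ gives a nonempty set $\mathcal P_r$ of agents for each $r$, such that every tuple in $\prod_r\mathcal P_r$ is safe and every run is executed by some tuple.

The set $\mathcal P_r$ lists the ways in which $r$ may resolve its choices, independently of the other participants.

**Theorem 4.9 (Completeness).** *A global type has an implementation if and only if it is determinate. Hence, for an admissible placement, $\mathsf M[\![G]\!]$ is typable if and only if $G$ has an implementation.*

The proof is in §A.2.

**Discussion and Examples.** We first recover the typings of [1, Theorem 4.11].

**Proposition 4.10.** *Let $G$ be scoped and recursion-free. Suppose that its merge-based projections [1, Def. 4.5] exist and merge only equal payload types. Then the corresponding binary types satisfy condition 2 of Theorem 4.6.*

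*Proof.* By induction on $G$, the view of each complete run spells a path of the projection from its root to an $\mathsf{end}$ leaf. Indeed, merging keeps every path of each argument and changes no selection menu. For a member of a migration, fusion joins a path for the body to a path for the continuation by $@_\beta$, where $\beta$ is the domain that the member left. A non-member sees nothing of the body, because $G$ is scoped. Finally, every run of $G$ can be completed. ∎

Determinacy is strictly more general. The type

$$p\to q\big\{l_1.\,r\to q\{a.\,q\to r\{b.\mathtt{end}\}\},\ \ l_2.\,r\to q\{a.\,q\to r\{c.\mathtt{end}\}\}\big\}$$

has no projection onto $r$ in [1], where selections merge only if they are identical. Yet its medium is typable, with $c_r{:}\oplus\{a:\&\{b:\mathbf 1,c:\mathbf 1\}\}$. So typability does not imply the existence of the projections mentioned in [1, Theorem 4.12].

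Admissibility cannot be omitted, although [1, Theorem 4.11] is stated for pairwise distinct domains without it. Let $w_p\ne w_q$.

- The type $p\to q\{l\langle\mathbf 1\rangle.\mathtt{end}\}$ violates (A1), because $(\mathsf{id})$ cannot link two domains. The derivation in [1] applies $({\multimap}\mathsf L)$ with the payload in the sender's domain. If one allows that premise to use any domain, our results hold with (A1) deleted, by the same proofs.
- The type $p\ \mathsf{moves}\ q\ \mathsf{for}\ p\to q\{l.\mathtt{end}\};\mathtt{end}$ violates (A2) for every $\Omega$ if accessibility consists of the hypotheses alone. The target $\alpha$ is fresh, so $\Omega$ cannot contain $w_q\prec\alpha$.

## 5 Deciding Typability

Determinacy and admissibility both quantify over all runs, whose stacks and hypotheses are unbounded. For scoped types, both reduce to small finite checks. Let $N$ be the size of $G$.

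Call a node $n$ *outer* if the path to it in the syntax tree enters no body, and the body of every migration passed on the way can terminate. Let $K(n)$ be the set of these migrations, excluding $n$ itself. Using one variable $\alpha_m$ for each, put

$$\Omega_n=\Omega\cup\{\,w_r\prec\alpha_m,\ \alpha_m\prec w_r\ :\ m\in K(n),\ r\in R_m\,\}.$$

**Theorem 5.1 (Admissible Placements).** *A placement is admissible for a scoped $G$ under $\Omega$ if and only if*

1. *$w_p=w_q$ for every outer exchange from $p$ to $q$ that has a payload, and*
2. *$\Omega_n,\,w_p\prec\alpha\vdash w_q\prec\alpha$ for every outer migration $n$ with leader $p$, every follower $q$ and fresh $\alpha$.*

The proof, in §A.3, folds each tree of nested domains onto a single edge. Three cases of condition 2 are worth recording.

- If accessibility consists of the hypotheses alone, it says $w_q=w_p$.
- If transitivity is added, it says that $w_p$ is reachable from $w_q$ in $\Omega_n$.
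- If accessibility is an equivalence relation, it holds in every well-formed sequent.

For example, the protocol $\mathit{Req}$ of §1 is scoped and determinate. Its medium is typable exactly when $\Omega,\,w_{\mathtt{mw}}\prec\alpha\vdash w_{\mathtt{serv}}\prec\alpha$.

**Theorem 5.2 (Upper Bound).** *Determinacy of a scoped global type with $k$ participants is decidable in time $O(kN^2)$. Hence typability of its medium is in P whenever $\Omega\vdash\omega\prec\omega'$ is decidable in polynomial time.*

The proof, in §A.4, rests on the fact that a participant sees the call and the return of every sub-protocol in which it can act. It presents $V_r(G)$ by a visibly pushdown automaton with $O(N)$ states. By determinization [18], the projection $G{\upharpoonright}r$ therefore has a finite presentation with $2^{O(N^2)}$ states. The decision procedure does not construct it.

Theorem 5.2 is sharp in three respects. The *Orthogonal Vectors conjecture* states that, for every $\epsilon>0$, no $O(n^{2-\epsilon}\mathrm{poly}(d))$ algorithm decides whether two sets of $n$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one from each set. It follows from the Strong Exponential Time Hypothesis [24].

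**Theorem 5.3 (Lower Bounds).** *The following hold for both determinacy and typability, and for every accessibility relation. They hold already for three participants, placed in one domain, without payloads.*

1. *For scoped global types, the problem is P-hard under logarithmic-space reductions.*
2. *Unless the Orthogonal Vectors conjecture fails, it has no $O(N^{2-\epsilon})$ algorithm for any $\epsilon>0$, even for scoped types without recursion.*
3. *For global types that need not be scoped, it is undecidable.*

The proof is in §A.5.

## 6 Related Work

The calculus, the typing rules, the migration construct and its medium all come from [1], as does the pattern ${\downarrow}\beta.\exists\alpha.@_\alpha\cdots@_\beta$ in our projection. Mediums were introduced by Caires and Pérez [2], who treat tail recursion, without domains, using the coinductive types of [5]. Arbiters [6], forwarders [7] and routers [8] are other logical accounts of multiparty sessions. Forwarders capture multiparty compatibility exactly, but none of these accounts involves migration or accessibility.

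Complete projection has been studied extensively for protocols with finite control and no medium. Li, Stutz, Wies and Zufferey obtain it from the languages of local views [9]. They later characterize implementability through pairs of states reachable with the same view [10]. Definition 4.3 and the pair test of §A.4 adapt these two ideas. Udomsrirungruang and Yoshida [11] give a polynomial-space construction for coinductive projection with full merging. Without migration, determinacy is essentially full merging with the names of peers erased.

More recently, Li and Stutz [12] study realizability under rendezvous communication, Masters and Yoshida [13] give correctness criteria for projections, and Pischke and Yoshida [14] characterize liveness by global protocols. These works concern direct communication between participants, so our results neither follow from theirs nor subsume them. To our knowledge, Theorems 4.9 and 5.2 give the first complete and decidable projectability criterion for multiparty session types with non-tail recursion through sub-protocols.

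Demangeon and Honda [15] introduced nested multiparty protocols. Context-free [16] and nested [17] session types describe non-regular binary sessions. Bollig, Grindei and Habermehl [19] show that realizability is undecidable in general for concurrent recursive programs with one stack per process. Our algorithm uses two standard tools: products of visibly pushdown automata [18] and procedure summaries [20].

## 7 Concluding Remarks

We have determined all typings of the medium of a recursive domain-aware global type. Typability separates into implementability of the protocol and admissibility of the placement. The scoping assumption of [1] plays no part in this characterization, but it makes the difference between polynomial time and undecidability.

Our operational result has limits. It concerns sequential agents that communicate through the medium. It excludes deadlock, but a participant may wait forever if the global type has an infinite execution that ignores it. We have not extended the preservation and progress theorems of [1] to arbitrary infinite derivations. That extension remains open, as does the treatment of participants local to a sub-protocol, conjectured in [1].

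## A Appendix

### A.1 Proof of Theorem 4.6

**Sufficiency.** Assume conditions 1 and 2. Let $\rho$ be an incomplete run reaching $(n,\sigma)$. By condition 2, the word $\rho|_r$ leads from $(A_r,w_r)$ to a state $(B_r,s_r(\sigma))$, where we take the fresh variables to be those of $\rho$. Define the sequent

$$S_\rho\ =\ \Omega_\rho;\ (c_r{:}B_r[d_r(\sigma)])_r\vdash\mathsf M(n,\sigma).$$

We derive $S_\rho$ from the sequents $S_{\rho e}$, where $e$ ranges over the events enabled after $\rho$. Since $\rho e$ is a run, the state of $r$ can perform what $r$ sees of $e$. This fixes the shape of $B_r$. We apply $({\downarrow}\mathsf L)$ whenever needed.

- *Exchange.* The type of $c_p$ is a $\oplus$-type with exactly the labels $I$, so $(\oplus\mathsf L)$ applies. Consider branch $l$. If it has a payload, $(\otimes\mathsf L)$ yields $u{:}U_l[d_p(\sigma)]$. The type of $c_q$ is a $\&$-type containing $l$, so $(\&\mathsf L_2)$ and $(\&\mathsf L_1)$ type the selection. If there is a payload, we next apply $({\multimap}\mathsf L)$. Its left premise is $u{:}U_l[d_p(\sigma)]\vdash[u\leftrightarrow v]::v{:}U_l[d_q(\sigma)]$, which is an instance of $(\mathsf{id})$ by (A1). What remains is $S_{\rho e}$.
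- *Call.* The new variable $\alpha$ does not occur in $S_\rho$. Rule $(\exists\mathsf L)$ on $c_p$ adds $d_p(\sigma)\prec\alpha$. By (A2), rule $(\forall\mathsf L)$ then applies to each follower. Each member's type now resolves to the form $@_\alpha C$. Applying $(@\mathsf L)$ to each member gives $S_{\rho e}$.
- *Return.* Let $\sigma=\sigma'(m,\alpha)$. Each member $r$ can perform $\mathsf{back}$, so its type resolves to the form $@_{d_r(\sigma')}C$. Applying $(@\mathsf L)$ to each member gives $S_{\rho e}$.
- *Stop.* Every $B_r$ resolves to $\mathbf 1$. Rules $(\mathbf 1\mathsf L)$ and $(\mathbf 1\mathsf R)$ close the derivation.

Each of these fragments is finite and introduces a prefix below each open premise. Pasting them together gives a valid derivation of $S_\varepsilon$.

**Necessity.** We begin with an observation.

> (★) Suppose that $c_r{:}B$ is an assumption of a derivable sequent whose process is congruent to $\mathbf 0$ or to a forwarder between payload names. Then $\lfloor B\rfloor=\mathbf 1$.

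Indeed, the derivation introduces no prefix, so it is finite. No axiom in it can mention $c_r$. Hence $(\mathbf 1\mathsf L)$ removes $c_r$, and only $({\downarrow}\mathsf L)$ can have turned $B$ into $\mathbf 1$.

Now fix a derivation and a run $\rho$. The run selects a sequence of nested prefixes of the medium. Follow the derivation upward, always taking the premise that contains the next prefix in this sequence. Structural congruence does not reorder these prefixes, and no infinite branch avoids introducing prefixes. So the branch introduces them one at a time, in order. Rename its fresh variables to those of $\rho$.

The subject of each prefix is a linear assumption $c_r$. A payload input cannot be introduced by $(!\mathsf L)$, since the subsequent forwarder needs $u$ to be linear. Each prefix is therefore introduced by its left rule in §3.

Along the branch, only $(\exists\mathsf L)$ and $(@\mathsf L)$ extend the hypotheses, and only $(@\mathsf L)$ changes a domain. So after an initial part $\rho'$ of $\rho$ that reaches stack $\sigma$, the hypotheses are $\Omega_{\rho'}$, and $c_r$, if present, is at $d_r(\sigma)$.

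This gives admissibility. At a call, all uses of $(\forall\mathsf L)$ come after $(\exists\mathsf L)$ and before any $(@\mathsf L)$. Their side conditions are exactly (A2). At an exchange with a payload, $u$ is introduced at $d_p(\sigma)$ and $v$ at $d_q(\sigma)$. The forwarder must be typed by $(\mathsf{id})$, so these domains are equal, which is (A1). Since $\rho$ is arbitrary and may end with any enabled event, condition 1 follows.

For condition 2, associate with $r$ the state formed by the current type of $c_r$ and its current sequence of domains. Going up the branch, this state changes in three ways.

- Rules $({\downarrow}\mathsf L)$ and $(\&\mathsf L_2)$ replace it by a state with no additional traces.
- The name $c_r$ may leave the branch, through $(\mathbf 1\mathsf L)$ or through the other premise of a cut or of $({\multimap}\mathsf L)$. The process in that other premise is $\mathbf 0$ or a forwarder, up to $\equiv$. By (★), the type of $c_r$ then resolves to $\mathbf 1$. No later prefix can use $c_r$, and we continue to regard its type as $\mathbf 1$.
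- The rules that introduce prefixes on $c_r$ perform the transitions of Definition 3.2 for the actions that $r$ sees. For $\mathsf{lead}$ and $\mathsf{join}$, one transition comprises a quantifier rule and the following $(@\mathsf L)$ on $c_r$, with possible uses of $({\downarrow}\mathsf L)$ between them. The variable $\alpha$ is fresh for the state: it is fresh for the sequent at $(\exists\mathsf L)$, and every variable in $s_r(\sigma)$ occurs among the hypotheses.

If $\rho$ is complete, no prefix remains after the last one in the sequence. By (★), every state can then perform $\mathsf{end}$. Induction from the top of this finite part of the branch down to the root now gives $\rho|_r\in\mathrm{Tr}(A_r,w_r)$. Trace sets are closed under prefixes, so condition 2 holds. ∎

### A.2 Proof of Theorem 4.9

**Determinate types have implementations.** Let $\mathcal P_r$ contain all agents obtained from the tree $G{\upharpoonright}r$ by choosing one label at each $\oplus$-node and a tag at each $\mathsf{lead}$. After a trace $h\in V_r(G)$, such an agent can perform every action extending $h$ in $V_r(G)$, except that among selections it performs only its chosen one.

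Every run $\rho$ is executed by the tuple that makes the selections in the views $\rho|_r$. For safety, suppose that a tuple executes an incomplete run $\rho$. If $\rho$ reaches an exchange with labels $I$, then the sender's agent selects some $l\in I$, and we let $e$ be the corresponding event. Otherwise let $e$ be the unique enabled event. In both cases $(\rho e)|_r\in V_r(G)$ for all $r$, and $e$ involves no other selection. So the tuple executes $\rho e$.

**Types with implementations are determinate.** Suppose that $G$ has an implementation, and that $ha,hb\in V_r(G)$ with $a$ and $b$ of different kinds. If $a=\mathsf{sel}(I,l)$ and $b=\mathsf{sel}(I',l')$, then $I\neq I'$. By symmetry, and because every branch is available, we may assume in this case that $l\in I\setminus I'$.

Some agent $P\in\mathcal P_r$ has the trace $ha$. Choose a shortest run $\rho e$ whose view for $r$ has the prefix $hb$. Then $\rho|_r$ is a prefix of $h$. Take a tuple that executes $\rho e$, and replace its agent for $r$ by $P$. The new tuple still executes $\rho$. By safety, it executes $\rho e'$ for some event $e'$.

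Suppose that $b=\mathsf{sel}(I',l')$. Then $\rho|_r=h$, and $e'$ requires $P$ to select a label in $I'$ after $h$. But after $h$, the agent $P$ either makes no selection or selects $l\notin I'$. This is a contradiction.

Suppose that $b$ is not a selection. We claim that $e'=e$. This needs an argument only when $\rho$ reaches an exchange. If the sender is not $r$, its agent is unchanged and selects the same label. If the sender is $r$, then $b$ is an output and $h$ ends with the selection in $e$, which $P$ performs. So $e'=e$, and $P$ has both traces $ha$ and $hb$. But an agent can perform two actions of different kinds after the same trace only if both are selections. This is again a contradiction.

The second sentence of the theorem follows from Corollary 4.7. ∎

### A.3 Proof of Theorem 5.1

Suppose that a run reaches $(n,\sigma(m,\alpha))$. Then $n$ is reachable from $\mathsf{bd}(m)$. By scoping, all participants of $n$ belong to $R_m$ and are at $\alpha$. So (A1) is trivial, and the conclusion of (A2) is its own added hypothesis. Only configurations with an empty stack matter.

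Each successor of a node is either its child in the syntax tree, ignoring binders, or is reached through a variable. In the latter case it is an ancestor or the node itself. An induction on runs therefore shows that, if $\rho$ reaches $(n,\varepsilon)$, then $n$ is outer and $\rho$ has completed each $m\in K(n)$ from the empty stack. Thus $\Omega_\rho\supseteq\Omega_n$, up to renaming. By weakening, conditions 1 and 2 imply admissibility.

Conversely, assume admissibility and let $n$ be outer. Let $\rho$ follow the path to $n$ in the syntax tree, running the body of each $m\in K(n)$ to termination with variable $\alpha_m$. Condition 1 is (A1) for $\rho$.

For condition 2, compare $\Omega_\rho$ with $\Omega_n$. By scoping, the additional hypotheses have the forms $\gamma\prec\beta$ and $\beta\prec\gamma$, where $\beta$ is the variable of a nested frame and $\gamma$ is the variable of the frame directly below it.

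Define a substitution $\theta$ as follows. Suppose that $\beta$ was introduced at stack depth $j$ during $m\in K(n)$, where $\alpha_m$ has depth 1. Let $p_m$ be the leader of $m$, and put

$$\theta(\beta)=\begin{cases}\alpha_m&\text{if } j \text{ is odd},\\ w_{p_m}&\text{if } j\text{ is even}.\end{cases}$$

Each additional hypothesis becomes $w_{p_m}\prec\alpha_m$ or $\alpha_m\prec w_{p_m}$. Hence $\Omega_\rho\theta=\Omega_n$. The substitution fixes all tags and the fresh variable $\alpha$. Applying it to (A2) for $\rho$ gives condition 2. ∎

### A.4 Proof of Theorem 5.2

First compute the nodes that can terminate. They form the least set that contains $\mathtt{end}$, contains an exchange if it contains one of its branches, and contains a migration if it contains both its body and its continuation.

**The automaton of a participant.** Fix $r$. Build a graph on the nodes of $G$, identifying all occurrences of $\mathtt{end}$ with one vertex $\mathbf e$.

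- For each branch of an exchange, add a path that spells what $r$ sees. This is an $\varepsilon$-edge if $r$ sees nothing. It has a new middle vertex if $r$ sees two actions.
- For a migration $m$ with $r\notin R_m$, add an $\varepsilon$-edge to $\mathsf{ct}(m)$ if $\mathsf{bd}(m)$ can terminate.
- A migration $m$ with $r\in R_m$ is a *call vertex*. It reads $\mathsf{lead}$ or $\mathsf{join}$, as appropriate, pushes $m$, and goes to $\mathsf{bd}(m)$.
- At $\mathbf e$, the automaton reads $\mathsf{back}$, pops some $m$ and goes to $\mathsf{ct}(m)$. If the stack is empty, it reads $\mathsf{end}$ and halts.

The automaton has size $O(N)$, and its traces are exactly $V_r(G)$. This is where scoping is used: if $r\notin R_m$, then $r$ sees nothing from a call of $m$ up to and including its return, and nothing further if it never returns.

Call a vertex *active* if it can read an action. All actions of an active vertex other than $\mathbf e$ have one kind, which is neither $\mathsf{back}$ nor $\mathsf{end}$. Give $\mathbf e$ a kind of its own.

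The word read so far determines the height of the stack. Two configurations at $\mathbf e$ reached by the same word therefore read the same action. Hence determinacy fails for $r$ exactly when one word leads to two active vertices of different kinds.

**Pairs of vertices.** Write $(x,y)\leadsto(x',y')$ if one component follows an $\varepsilon$-edge while the other stays, or if both follow edges with the same action. Call $(x,y)$ a *call pair* if both are call vertices that read the same action. Let $T$ and $Q$ be the least sets of pairs satisfying the following rules.

1. $(\mathbf e,\mathbf e)\in T$.
2. If $(x,y)\leadsto(x',y')$ and $(x',y')\in T$, then $(x,y)\in T$.
3. If $(x,y)$ is a call pair and both $(\mathsf{bd}\,x,\mathsf{bd}\,y)$ and $(\mathsf{ct}\,x,\mathsf{ct}\,y)$ are in $T$, then $(x,y)\in T$.
4. $(\mathrm{root},\mathrm{root})\in Q$, and $Q$ is closed under $\leadsto$.
5. If a call pair $(x,y)$ is in $Q$, then $(\mathsf{bd}\,x,\mathsf{bd}\,y)\in Q$. If also $(\mathsf{bd}\,x,\mathsf{bd}\,y)\in T$, then $(\mathsf{ct}\,x,\mathsf{ct}\,y)\in Q$.

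We claim that $(x,y)\in T$ exactly when some word leads from both $(x,\varepsilon)$ and $(y,\varepsilon)$ to $(\mathbf e,\varepsilon)$. We also claim that $(x,y)\in Q$ exactly when some word leads from the initial configuration to both $x$ and $y$, with any stacks.

Membership implies these properties by induction on the rules. For the converse, note that two paths spelling the same word have their calls and returns at the same letters, matched in the same way.

For $T$, use induction on the total length of the two paths. If both are empty, rule 1 applies. If one starts with an $\varepsilon$-edge, or both start with an ordinary edge, rule 2 applies. Otherwise both start with a call. Split them at the matching return and apply rule 3.

For $Q$, apply the same induction to paths that start with empty stacks from any pair already in $Q$. Rule 4 handles edges. An initial call that never returns is handled by the first part of rule 5. An initial call that returns is handled by the second part, using the claim for $T$.

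**Cost.** The rules are $O(N^2)$ propositional Horn clauses of bounded length. Their least model is computable in linear time [21]. Actions and kinds can be numbered in advance, so that each comparison takes constant time. Searching $Q$ for two active vertices of different kinds thus decides determinacy for $r$ in time $O(N^2)$.

By Corollary 4.7 and Theorem 5.1, typability requires only $O(N)$ further tests of equality or accessibility, each of polynomial size. ∎

### A.5 Proof of Theorem 5.3

All three reductions use participants $p,q,r$ and the following abbreviations.

- $\langle x\rangle G$ is $p\to r\{x.G\}$. For a word $x$, it is the corresponding sequence of exchanges.
- $\sum\{G_1,\dots,G_n\}$ is $p\to q\{1.G_1,\dots,n.G_n\}$.
- $\mathsf{mv}(G_1);G_2$ is a migration led by $p$. Its followers are $q$ and $r$ in parts 1 and 2, and $q$ alone in part 3.

Given $H$ and $H'$, let

$$G=\sum\big\{\ \mathsf{mv}(H);\langle\#\rangle\,r\to p\{a.\mathtt{end}\},\quad \mathsf{mv}(H');\langle\#\rangle\,r\to p\{b.\mathtt{end}\}\ \big\},$$

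where $\#$ is a new label and $a\neq b$.

Within each reduction, all migrations have the same members, and these start in the same domain. Leader and followers are thus always together, so the placement is admissible. By Corollary 4.7, typability and determinacy coincide.

Every exchange with several branches will be from $p$ to $q$. Two runs that diverge therefore do so at an exchange in which $p$ sees selections from the same menu and $q$ sees two $\mathsf{bra}$ actions. So determinacy holds for $p$ and $q$.

In each reduction we shall check that, except immediately after $\mathsf{bra}(\#)$, the view of $r$ determines the kind of its next action. Immediately after $\mathsf{bra}(\#)$, the kind is $\mathsf{sel}(\{a\})$ on the left and $\mathsf{sel}(\{b\})$ on the right. Consequently:

> $G$ fails to be determinate if and only if $H$ and $H'$ have terminating runs in which $r$ sees the same word.

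**1. P-hardness.** An instance consists of atoms, facts, rules $g\leftarrow g_1,g_2$ and a goal $g_0$. Deciding whether the goal is derivable is P-complete [22]. We may assume that there is at least one fact. Put

$$
\begin{aligned}
H&=\langle g_0\rangle\,\mu X.\sum\Big(\{\langle g\rangle\langle\mathit{leaf}\rangle\mathtt{end}:g\text{ a fact}\}\\
&\qquad\qquad\cup\{\langle g\rangle\langle\mathit{node}\rangle\,\mathsf{mv}(\langle g_1\rangle X);\mathsf{mv}(\langle g_2\rangle X);\mathtt{end}\ :\ g\leftarrow g_1,g_2\text{ a rule}\}\Big),\\
H'&=\mu Y.\sum\Big(\{\langle g\rangle\langle g\rangle\langle\mathit{leaf}\rangle\mathtt{end}:g\text{ an atom}\}\\
&\qquad\qquad\cup\{\langle g\rangle\langle g\rangle\langle\mathit{node}\rangle\,\mathsf{mv}(Y);\mathsf{mv}(Y);\mathtt{end}:g\text{ an atom}\}\Big).
\end{aligned}
$$

On both sides, $r$ sees prefixes of *blocks*

$$B::=\mathsf{bra}(g)\,\mathsf{bra}(g')\,\mathsf{bra}(\mathit{leaf})\ \mid\ \mathsf{bra}(g)\,\mathsf{bra}(g')\,\mathsf{bra}(\mathit{node})\ \mathsf{join}\,B\,\mathsf{back}\ \mathsf{join}\,B\,\mathsf{back}.$$

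A prefix determines the kind of the next action, and also whether the block has ended.

In a block of $H$, the atom $g$ is the one requested, and $g'$ is the conclusion of the fact or rule used. The blocks of $H'$ are exactly those with $g=g'$ throughout. The common blocks are therefore exactly the derivation trees of $g_0$. So $G$ is determinate if and only if $g_0$ is not derivable. The construction is scoped and takes logarithmic space, and P is closed under complement.

**2. Orthogonal vectors.** Let $A,A'\subseteq\{0,1\}^d$ each contain $n$ vectors. Put $B_x=\sum\{\langle x\rangle\mathtt{end}\}$ for $x\in\{0,1\}$. Put $C_1=B_0$ and $C_0=\sum\{\langle0\rangle\mathtt{end},\langle1\rangle\mathtt{end}\}$. Define

$$
H=\sum\{\mathsf{mv}(B_{x_1});\cdots;\mathsf{mv}(B_{x_d});\mathtt{end}:x\in A\},\qquad
H'=\sum\{\mathsf{mv}(C_{y_1});\cdots;\mathsf{mv}(C_{y_d});\mathtt{end}:y\in A'\}.
$$

On both sides, $r$ sees $d$ groups of the form $\mathsf{join}\ \mathsf{bra}(z_i)\ \mathsf{back}$, so kinds depend only on position. The bit vectors $z$ produced by $H$ are those of $A$. The ones produced by $H'$ are those orthogonal to some $y\in A'$. So $G$ fails to be determinate exactly when there is an orthogonal pair.

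This $G$ is scoped and recursion-free, and has size $N=O(nd)$. An $O(N^{2-\epsilon})$ algorithm would therefore refute the conjecture.

**3. Undecidability.** Let $(u_i,v_i)_{1\le i\le k}$ be an instance of Post's correspondence problem, over an alphabet disjoint from the indices. The problem asks for $j\ge1$ and indices with $u_{i_1}\cdots u_{i_j}=v_{i_1}\cdots v_{i_j}$, and it is undecidable [23]. Put

$$H=\mu X.\sum\big\{\ \langle u_i\rangle\langle i\rangle\mathtt{end},\ \ \langle u_i\rangle\,\mathsf{mv}(X);\langle i\rangle\mathtt{end}\ :\ 1\le i\le k\ \big\},$$

and define $H'$ in the same way from the words $v_i$.

Now $r$ is not a member of any migration, so it sees only $\mathsf{bra}$ actions up to and including $\#$. The terminating runs of $H$ show it exactly the words $u_{i_1}\cdots u_{i_j}\,i_j\cdots i_1$ with $j\ge1$, and likewise for $H'$ and the $v_i$. The two sides share a word exactly when the instance has a solution. So $G$ is determinate if and only if the instance has no solution. ∎
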